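\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dec}{dec}

\title{Fault-tolerant interfaces with qubit overhead close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum computer with gate error rate $\delta$ cannot deliver bare qubits with an error rate below order $\delta$. Christandl, Fawzi and Goswami showed that constant qubit overhead suffices to prepare a state up to local stochastic noise of strength $O(\delta^\kappa)$, for some $\kappa>0$. We achieve overhead $1+\eps$ for every $\eps>0$, with the optimal exponent $\kappa=1$, for circuits with quantum inputs as well as outputs.

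The noise on the inputs and outputs has strength $C\delta/\eps$, with $C$ universal. If one classical computation of logarithmic depth is taken to be instantaneous, the strength drops to $C\delta\log(1/\eps)$, and we prove that this is optimal up to the value of $C$. As a consequence, a single block of any stabilizer code can be encoded, and a block of any efficiently decodable good code can be decoded, with an $\eps$-fraction of additional qubits.

The main tool is a shallow Clifford network that releases the qubits gradually and uses those not yet released to record the errors of the others.
\end{abstract}

\section{Introduction}
The threshold theorem makes a computation with classical input and output arbitrarily reliable, as long as the gate error rate $\delta$ is below a constant~\cite{AB97,Kit97,AGP06}. In communication, learning and the preparation of resource states, the computer must instead accept or deliver bare qubits. These are exposed to at least one layer of noise, so the best one can hope for is the ideal circuit with noise of strength $O(\delta)$ on its inputs and outputs. One wants this noise to be \emph{local stochastic}: any given $t$ qubits should all be affected with probability at most $O(\delta)^t$. Concatenated codes achieve this with polylogarithmic qubit overhead~\cite{Got14,CM20,CFG24}.

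Christandl, Fawzi and Goswami~\cite{CFG26} reduced the overhead of state preparation to an unspecified constant, using quantum low-density parity-check (QLDPC) codes. Their output noise has strength $O(\delta^\kappa)$, where $\kappa$ is the inverse of a block size. This leaves the question of how many additional qubits are really needed, and how the noise depends on their number. We answer it as follows.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is a universal constant $C$ such that, for every $\eps\in(0,1/2]$ and every $\delta$ below a threshold depending on $\eps$, the following holds. Any polynomial-size circuit on sufficiently many qubits $x$, with quantum input and output, can be realized on $(1+\eps)x$ noisy qubits, up to an error $2^{-x^{\Omega(1)}}$ and local stochastic noise of strength $C\delta/\eps$ on its inputs and outputs. With instantaneous classical computation, the strength is $C\delta\log(1/\eps)$.
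\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
Every circuit on $(1+\eps)x$ qubits that prepares the $x$-qubit ring cluster state has output noise of strength at least $\frac1{24}\min\{\sqrt\delta,\ \delta\log(1/\eps)\}$, even with instantaneous classical computation.
\end{theorem}

For small $\delta$ and instantaneous classical computation, the optimal noise at overhead $1+\eps$ is therefore $\Theta(\delta\log(1/\eps))$. The bound $C\delta/\eps$ holds in the setting of~\cite{CFG26}, where qubits decohere while classical processing takes place. We also obtain encoding and decoding interfaces for a single code block (Corollary~\ref{cor:int}). The decoding interface of~\cite{CFG26} needs polynomially many blocks to reach constant overhead, and the encoding interface is left open there.

\paragraph{Description of the constant overhead interface of~\cite{CFG26}:}
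The data is kept in QLDPC blocks, which are split into smaller blocks, level by level, until bare qubits remain. Splitting needs a large workspace, so only a fraction of the blocks is treated at a time. Smaller blocks need less workspace and therefore wait less. We keep this schedule, run it in both directions, and use codes of rate close to one. This gives overhead $1+\eps$ with noise $\delta^{\kappa(\eps)}$.

\paragraph{Challenges in reaching linear noise:}
There are two obstacles.
\begin{itemize}
\item[(i)] A block of high rate can be destroyed by far fewer faults than it has logical qubits. This makes $\kappa(\eps)$ small. A few levels of concatenation would restore the exponent, but would multiply the number of qubits.
\item[(ii)] Linear noise requires, roughly, that $t$ faults do not cause $t+1$ output errors. A fault in the last two-qubit gate on an output has already caused one error. Such faults must therefore never mislead the decoder into causing another, although they disturb the qubits from which it gets its information.
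\end{itemize}

\paragraph{Error reduction with few additional qubits:}
While the data is still protected, we apply the inverse of a shallow Clifford network. After leaving the QLDPC code, we run the network itself on the bare qubits. Each of its layers releases a constant fraction of the qubits and imprints their errors on the remaining ones. After $O(\log(1/\eps))$ layers only $O(\eps x)$ qubits remain, and these are the only ones that need to be ancillas. Reading them lets us remove the errors of obstacle (i).

For obstacle (ii), the gates that release a qubit are attached only sparsely to the rest of the network. The decoder treats whatever they feed back as unknown and determines it iteratively. We show that a fault in such a gate then costs only the qubit that it releases.

\paragraph{Structure of manuscript}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:ldpc} collects what we need about QLDPC codes. Section~\ref{sec:int} contains the main theorem and the constructions. The network is analyzed in Section~\ref{sec:err}, and the lower bound is proved in Section~\ref{sec:lower}. Section~\ref{sec:apps} gives applications.

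\paragraph{Related work}
Belzig and Yamasaki~\cite{BY26} obtain quantum input and output at constant overhead from concatenated Hamming codes, under Pauli noise, with an error $O(\delta)$ on each single qubit. Golowich and Guruswami~\cite{GG26} obtain injection and ejection with constant overhead and constant depth, using instantaneous classical computation. They bound the marginal error probability of most qubits, and point out that the errors may be correlated. Their interfaces are shallower than ours. Our gain is in the number of qubits and in the guarantee on the noise. Overhead close to one was known for classical input and output~\cite{Got14,FGL18}, and for encoded input and output under adversarial noise~\cite{GJ26}.

The idea of a shrinking cascade that is decoded backwards is due to Spielman~\cite{Spi96}. Quantum versions appear in~\cite{WLZH26}, for noiseless encoders, and in~\cite{GG26}. We read errors from Bell pairs as in entanglement-assisted codes~\cite{BDH06}, and our iterative decoder is in the tradition of~\cite{SS96}. The separation of a high-rate memory from a small workspace is due to Gottesman~\cite{Got14}.

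\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
Logarithms are binary. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\poly(\cdot)$, and the meaning of ``small $\delta$'' and ``large $x$'', may depend on the parameters $\eps$ and $\kappa$. Constants in $O_\kappa(\cdot)$ depend on $\kappa$ only.

\subsection{Noise model}
A circuit is a fixed sequence of layers, without geometric constraints. Its \emph{locations} are idle steps, initializations in $\ket0$, destructive computational basis measurements, discards, and the gates $X,Y,Z,H,S^{\pm1},T^{\pm1},\mathrm{CNOT}$, possibly classically controlled. Its \emph{width} is the largest number of qubits present before or after a layer. Classical bits are noiseless and are not counted. Unless stated otherwise, they are processed by gates of bounded fan-in and fan-out, each taking one layer.

Let $F$ be a set of locations of a circuit $\Psi$. In a \emph{run} of $(\Psi,F)$, the locations of $F$ in each layer are replaced by an arbitrary joint channel on their qubits, their measurement outcomes and an environment. The environment persists throughout, evolves freely, and may read all classical bits.

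A random set $F$ is \emph{local stochastic with rates} $(\delta_l)$ if $\Pr(S\subseteq F)\le\prod_{l\in S}\delta_l$ for all $S$. \emph{Gate noise $\delta$} means that the fault set is local stochastic with all rates equal to $\delta$. This includes the independent noise of~\cite{CFG26}. A \emph{local stochastic channel} of strength $\delta'$ is a mixture of channels acting on a local stochastic set of qubits of rate $\delta'$. If $F$ has rate $p\le1$, a union bound gives, for every set $N$ and $t\ge0$,
\begin{equation}\label{eq:tail}
\Pr(|F\cap N|\ge t)\le 2^{|N|}p^{t}.
\end{equation}

\begin{lemma}\label{lem:prod}
Fix the rates. Let $\cA_1,\dots,\cA_r$ be events determined by the faults in pairwise disjoint sets of locations. If $\Pr(\cA_i)\le p_i$ for every local stochastic $F$, then $\Pr(\bigcap_i\cA_i)\le\prod_ip_i$ for every such $F$.
\end{lemma}
\begin{proof}
By induction we may take $r=2$, and we may assume $p_1>0$. The hypothesis extends to measures of mass at most one that satisfy the local stochastic inequalities, since the missing mass can be put on $F=\emptyset$. Let $F_1,F_2$ be the two parts of $F$. For each $S$, the measure $\Pr(F_1\in\cdot\,,\,S\subseteq F_2)/\prod_{l\in S}\delta_l$ is of this kind. Hence $\Pr(\cA_1,\,S\subseteq F_2)\le p_1\prod_{l\in S}\delta_l$. So $\Pr(\cA_1,\,F_2\in\cdot\,)/p_1$ is also of this kind, and it gives $\cA_2$ mass at most $p_2$.
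\end{proof}

\subsection{Fault-tolerant quantum input and output}
We say that $(\Psi,F)$ \emph{reduces to} $(\Psi',F')$ if every run of the former acts on the input and the environment like some run of the latter, which may use a larger environment. Reduction is transitive, and it can be applied to consecutive layers of a larger circuit. Qubits that only idle during these layers can be left out, by counting the faulty ones as part of the environment in the meantime.

Let $\Phi^+$ be the circuit $\Phi$ with one more idle location on each input and each output qubit. We call these the \emph{boundary} locations.

\begin{definition}\label{def:real}
For given fault rates, $\overline\Phi$ \emph{realizes $\Phi$ with boundary noise $\delta'$ and error $\tau$} if there are a family of \emph{exceptional} fault sets and a map $F\mapsto A(F)$ to sets of boundary locations, such that:
\begin{enumerate}
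\item if $F$ is not exceptional, then $(\overline\Phi,F)$ reduces to $(\Phi^+,A(F))$, and otherwise $A(F)=\emptyset$;
\item for every local stochastic $F$ with the given rates, $F$ is exceptional with probability at most $\tau$, and $A(F)$ is local stochastic with rate $\delta'$.
\end{enumerate}
\end{definition}

We use level reduction for concatenated codes~\cite{AGP06,Got10} in the following form. Interfaces of this kind are analyzed in~\cite{Got14,CM20,CFG24}.

\begin{theorem}[Level reduction]\label{thm:concat}
There is a constant $c$ such that the following holds. For every circuit $\Psi$ and $\ell\ge1$ there is a circuit $\Psi^{(\ell)}$, with width and depth larger by a factor at most $c^\ell$, and a map $F\mapsto F'$ such that $(\Psi^{(\ell)},F)$ reduces to $(\Psi^+,F')$. Under gate noise $\delta\le1/c$, the set $F'$ is local stochastic with rate $c\delta$ on the boundary and $(c\delta)^{2^\ell}$ elsewhere. On circuits that run side by side, both the construction and the map act separately.
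\end{theorem}
\begin{proof}
We explain how the boundary enters the argument of~\cite{AGP06,Got10}. For $\ell=1$, use their gadgets for the Steane code. Put an unprotected encoder and an error correction step on each input, and an unprotected decoder on each output. Their proof moves an ideal coherent decoder from the end of the circuit to its beginning, and adds the syndromes to the environment. An extended rectangle with at most one fault becomes an ideal location. The others become faulty locations, and by truncation the pairs of faults responsible for them are disjoint. This gives rate $c_0\delta^2$ for a constant $c_0$.

An output decoder is the coherent decoder followed by a channel, which acts trivially on the logical qubit if there is no fault. A discarded block can be decoded for free. At an input, the coherent decoder cancels the encoder and what truncation has left of the error correction step, unless these contain a fault. So each boundary fault is due to one fault among a constant number of locations, distinct from all other responsible faults. This gives boundary rate $c_0\delta$.

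Iterating gives interior rates $\delta_{i+1}=c_0\delta_i^2$ with $\delta_0=\delta$. By Lemma~\ref{lem:prod} the boundary rates of the levels add up, and $\sum_ic_0\delta_i\le2c_0\delta$.
\end{proof}

\section{Quantum LDPC codes}\label{sec:ldpc}
For a Pauli error $e$, let $|e|_{\rm red}$ be the smallest weight of an error that differs from $e$ by a stabilizer.

\begin{theorem}[Quantum Tanner codes~\cite{LZ22,LZ23,Gu24}]\label{thm:tanner}
For every $\eps\in(0,1)$ there are constants $\beta,\gamma>0$ and an infinite family of CSS QLDPC codes with rate at least $1-\eps$, linear distance, and bounded ratios of consecutive lengths. The code of length $n$ has a classical decoder of constant depth with the following property. Given the syndrome of $e$ with $s$ bits flipped, where $|e|_{\rm red},s\le\gamma n$, it returns $f$ with
\[
|e+f|_{\rm red}\le\tfrac12|e|_{\rm red}+\beta s .
\]
\end{theorem}
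The rate is at least $(1-2\rho)^2$ for local codes of rates $\rho$ and $1-\rho$, and $\rho$ may be arbitrarily small. The decoder is the parallel decoder of~\cite[Theorem 3.4]{Gu24}, with enough iterations to contract the $X$ part and the $Z$ part by a factor $1/4$ each.

Fix $\mu\in(0,1)$ with $2\mu\le\gamma$ and with $4\mu n$ below the distance. Let $V$ be the encoding isometry, with any unused logical qubits set to $\ket0$. By the Knill--Laflamme conditions, the span of the vectors $PV\ket\psi$, over Pauli operators $P$ of weight at most $2\mu n$, splits into a \emph{logical factor} and a \emph{syndrome factor}, with
\begin{equation}\label{eq:KL}
PV\ket\psi=\ket\psi\otimes\ket{\sigma_P}.
\end{equation}
A block is \emph{valid} if its state is supported on the span of those vectors in which $P$ has weight at most $\mu n$.

\begin{lemma}\label{lem:ec}
There are a constant $\mu'>0$ and, for $n\ge1/\eps$, an error correction round of constant depth with at most $\eps n$ ancillas, such that a round with at most $\mu'n$ faults keeps a valid block valid and acts as the identity on its logical factor.
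\end{lemma}
\begin{proof}
Divide the checks into $O(1)$ groups, each consisting of at most $\eps n$ checks with disjoint supports. Measure the groups in turn with one ancilla per check, then decode and correct. Suppose first that the incoming error and the faults are Pauli operators. Each fault flips $O(1)$ syndrome bits and adds $O(1)$ errors, and no outcome depends on the logical state. The final reduced weight is at most $\mu n/2+O(\mu'n)\le\mu n$ for small $\mu'$. In general, expand the Kraus operators of the faults in Pauli operators, with coefficients acting on the other systems, and apply Eq.~\eqref{eq:KL} to each term.
\end{proof}

The \emph{ideal decoder} consists of $O(\log n)$ noiseless rounds followed by the inverse of a Clifford encoder. It has size $\poly(n)$. On the space of Eq.~\eqref{eq:KL} it returns the logical factor.

\section{Fault-tolerant interfaces}\label{sec:int}
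\subsection{Main result}
\begin{definition}\label{def:ach}
Noise $f(\delta)$ is \emph{achievable at overhead $1+\eps$} if there are constants $\delta_{th},x_0>0$ and $a\in(0,1)$ such that the following holds. Let $\Phi$ be a circuit of depth $d$ and width at most $x$, where $x\ge x_0$. Let $\tau\in(0,1)$ satisfy $m:=\log(xd/\tau)\le x^a$. Then there is a circuit of width at most $(1+\eps)x$ and depth $d\cdot\poly(m)$ that realizes $\Phi$ with boundary noise $f(\delta)$ and error $\tau$, under every gate noise $\delta<\delta_{th}$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $\eps\in(0,1/2]$:
\begin{itemize}
\item[(a)] noise $C\delta/\eps$ is achievable at overhead $1+\eps$;
\item[(b)] noise $C\delta\log(1/\eps)$ is achievable at overhead $1+\eps$, if one classical computation of size $O(x\log x)$ and depth $O(\log x)$ is instantaneous.
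\end{itemize}
\end{theorem}

The theorem rests on two lemmas. The first reaches the overhead with a poor exponent, and the second repairs the exponent.

\begin{lemma}\label{lem:weak}
For every $\eps>0$ there is $\kappa\in(0,1]$ such that noise $\delta^\kappa$ is achievable at overhead $1+\eps$.
\end{lemma}

\begin{lemma}[Error reduction]\label{lem:red}
For every $\kappa\in(0,1]$ there is a constant $C_\kappa$ such that the following holds for every $\eps\in(0,1/2]$ and large $x$. There are a circuit $\sE$ with $x$ inputs and a circuit $\sD$ with $x$ outputs, of width at most $(1+\eps)x$ and depth $O(\log x)$, with the following property. Let $\Pi=\sD\circ\sI\circ\sE$, where $\sI$ is an idle layer. Let the fault rate be $\delta^\kappa$ in $\sI$ and $\delta$ elsewhere, with $\delta$ small. Then $\Pi$ realizes the identity with error $2^{-x}$ and boundary noise $\delta'$, confined to one boundary layer. There are two versions:
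\begin{itemize}
\item[(a)] $\delta'=C_\kappa\delta/\eps$;
\item[(b)] $\delta'=C_\kappa\delta\log(1/\eps)$, if the classical computation in $\sD$, of size $O(x\log x)$, is instantaneous.
\end{itemize}
The inputs idle in the first layer of $\sE$, and the outputs idle in the last layer of $\sD$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that if $\delta^\kappa$ is achievable at overhead $1+\eps_1$, then the noise $\delta'$ of Lemma~\ref{lem:red}, with parameter $\eps_2$, is achievable at overhead $(1+\eps_1)(1+\eps_2)$.

We may assume that $\Phi$ has $x$ inputs and $x$ outputs, since dummy qubits can be created in the first layer of $\sE$ and discarded in the last layer of $\sD$. Let $\Phi'=\sE\circ\Phi\circ\sD$. It has width at most $(1+\eps_2)x$ and depth $d+O(\log x)$, with all classical gates timed. Let $\overline{\Phi'}$ realize it with boundary noise $\delta^\kappa$ and error $\tau/2$. This changes $m$ by a constant factor, which we absorb by decreasing $a$. Set
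\[
\overline\Phi=\sD\circ\overline{\Phi'}\circ\sE .
\]
Unless the faults in $\overline{\Phi'}$ are exceptional, this circuit reduces to
\[
(\sD\circ\sI\circ\sE)\circ\Phi\circ(\sD\circ\sI\circ\sE)=\Pi\circ\Phi\circ\Pi,
\]
with no faults in $\Phi$. By Lemma~\ref{lem:prod}, the remaining faults are jointly local stochastic with the rates of Lemma~\ref{lem:red}. Each copy of $\Pi$ then reduces to one layer of faults of rate $\delta'$, and the two layers are jointly local stochastic, again by Lemma~\ref{lem:prod}. The error is at most $\tau/2+2\cdot2^{-x}\le\tau$. This proves the claim.

Now use all lemmas with parameter $\eps/4$. Lemma~\ref{lem:weak} gives noise $\delta^\kappa$ with $\kappa$ depending on $\eps$. The claim, in version (a), improves this to $4C_\kappa\delta/\eps$, which is at most $\delta^{1/2}$ for small $\delta$. Apply the claim again, now with $\kappa=1/2$ and in either version. This gives the theorem with $C=4C_{1/2}$, at overhead $(1+\eps/4)^3\le1+\eps$. In case (b), only the outermost $\sD$ needs instantaneous classical computation.
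\end{proof}

\subsection{Gradual interfaces for QLDPC codes of high rate}
\begin{proof}[Proof of Lemma~\ref{lem:weak}]
We take $\eps\le1/10$ and obtain overhead $(1+\eps)^2/(1-2\eps)+\eps$. Rescaling $\eps$ then gives the statement.

\emph{Levels.} A block of level $0$ is a bare qubit, and $n_0=m_0=1$. For $j\ge1$, a block of level $j$ uses the shortest code of Theorem~\ref{thm:tanner} with length $n_j\ge n_{j-1}/\eps$. It holds $m_j$ logical qubits, where $m_j$ is the largest multiple of $m_{j-1}$ that fits. Then $n_j=O(n_{j-1})$ and $m_j\ge(1-2\eps)n_j>m_{j-1}$. Let $J\ge1$ be the least level with $m_J\ge m$, so that $n_J=O(m)$.

Assign the qubits of $\Phi$ to $x$ slots, and treat an initialization as the reset of a free slot. This at most doubles the depth. Add unused slots to reach a multiple of $m_J$. Slots without an input start in $\ket0$, and slots without an output are discarded at the end.

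\emph{Construction.} A \emph{task} applies the ideal decoder to $O(1)$ blocks, possibly applies some locations of $\Phi$, and encodes the result. The circuit is a sequence of \emph{stages}, each made of tasks on disjoint blocks.
\begin{enumerate}
\item For $j=1,\dots,J$, a stage of level $j$ merges groups of $m_j/m_{j-1}$ blocks of level $j-1$ into blocks of level $j$.
\item Each layer of $\Phi$ takes $2m_J$ stages of level $J$. Its gates between different blocks form a multigraph of degree at most $m_J$, which splits into $2m_J-1$ matchings. One more stage handles the locations within blocks.
\item For $j=J,\dots,1$, a stage of level $j$ splits each block into blocks of level $j-1$.
\end{enumerate}
A task $\Psi$ of level $j$ is executed as $\Psi^{(\ell)}$ with $\ell=\lceil\log n_j\rceil$. Its width and depth are at most some $w_j=\poly(n_j)$. We choose $a$ so that all $w_j$, and also $m_J$, are at most $\eps x$. The tasks of a stage are padded to equal depth and run in batches of $\lfloor\eps x/w_j\rfloor$. Meanwhile the other blocks undergo error correction rounds, or idle if they are bare. We add $O(1)$ idle layers so that a batch lasts a whole number of rounds, and count their faults as boundary faults of the tasks.

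There are at most $(1+\eps)x$ slots. A stored slot costs at most $(1+\eps)/(1-2\eps)$ qubits, and a batch costs at most $\eps x$. This gives the claimed width. A stage has at most $x$ tasks, so it lasts $\poly(n_j)$ layers, \emph{independently of $x$}. The total depth is $d\cdot\poly(m)$.

\emph{Failures.} A task is \emph{good} if its set $F'$ from Theorem~\ref{thm:concat} contains no interior location, and at most $\mu n_i$ boundary locations on each incoming or outgoing block of level $i$. On a bare qubit this means none. A round is good if it has at most $\mu'n_j$ faults. An idle step of a bare qubit is good if it is not faulty.

As in~\cite{CFG26}, we arrange the blocks of steps 1 and 3 as the nodes of two forests, whose leaves are the bare qubits. A node of step 1 owns its storage and the task that creates it. A node of step 3 owns its storage and the task that splits it. A node \emph{fails} if something it owns is not good. A node of level $j$ is stored only during the stages of levels $j$ and $j+1$. By Theorem~\ref{thm:concat} and Eq.~\eqref{eq:tail}, for $j\ge1$ it fails with probability at most
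\[
\poly(n_j)\Big[(c\delta)^{n_j}+2^{O(n_j)}\delta^{\mu n_{j-1}}+2^{O(n_j)}\delta^{\mu'n_j}\Big].
\]
For $j=0$ the probability is $O(\delta)$. So there is a constant $\alpha\in(0,1)$ such that, for small $\delta$, a node of level $j$ fails with probability at most $\theta^{m_j}$, where $\theta=\delta^\alpha\le1/4$.

Call $F$ exceptional if a node of level $J$ fails or something in step 2 is not good. This has probability at most $xd\poly(m)\theta^m\le xd\,2^{-m}=\tau$. Otherwise, let $A$ consist of the inputs and outputs that lie at or below a failed node.

Suppose that $T\subseteq A$, and let $S$ be the set of maximal failed nodes that have a leaf in $T$. Writing $m(v)$ for the number of leaves of $v$, we have $\sum_{v\in S}m(v)\ge|T|$. We can specify $S$ by attaching each of its nodes to one element of $T$ below it. Different nodes own disjoint locations, so Lemma~\ref{lem:prod} gives
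\[
\Pr(T\subseteq A)\le\sum_S\prod_{v\in S}\theta^{m(v)}\le\theta^{|T|/2}\Big(1+\sum_{j\ge0}\theta^{m_j/2}\Big)^{|T|}\le(2\sqrt\theta)^{|T|}.
\]
Thus $A$ has rate $\delta^{\alpha/3}$ for small $\delta$.

\emph{Reduction.} Let $F$ be non-exceptional. Count all syndrome factors, and all blocks at or below a failed node, as part of the environment. We show, batch by batch, that every other block is valid and that its logical factor undergoes exactly the intended operations.

For a stored block this is Lemma~\ref{lem:ec}. Its logical factor is untouched whatever happens concurrently. We may therefore set that factor aside, replace it by a fixed state, and count the rounds as evolution of the environment.

The remaining tasks of the batch are good, so they reduce to ideal tasks with boundary faults. On a valid incoming block, these faults raise the error weight to at most $2\mu n_i$. By Eq.~\eqref{eq:KL} they leave the logical factor untouched, and the ideal decoder extracts it. If an incoming block belongs to the environment, we count its ideal decoder as an action of the environment that supplies the slots of this block. The ideal operations and the encoding follow. By Eq.~\eqref{eq:KL}, the outgoing boundary faults leave the blocks valid and their logical factors untouched.

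The environment thus acts on the slots of $\Phi$ only before step 2 and after step 2, and only on slots at or below a failed node. This is a run of $(\Phi^+,A)$.
\end{proof}

\subsection{Construction of the circuits for Lemma~\ref{lem:red}}\label{sec:net}
Set $k=\lceil16/\kappa\rceil$. We identify Pauli operators on $b$ qubits, up to phase, with vectors in $(\mathbb F_2^2)^b$, and write $|e|$ for the number of nonzero entries. A Clifford unitary $U$ acts on them by a linear map $e\mapsto Ue$.

\paragraph{The gate:}
There are $b=b(k)\ge2$ and a Clifford unitary $U$ on $b$ qubits with
\begin{equation}\label{eq:branch}
|e|+|Ue|>2k\qquad\text{for all }e\ne0 .
\end{equation}
Indeed, a random Clifford unitary maps each $e\neq0$ to a uniformly random nonzero vector, so it violates Eq.~\eqref{eq:branch} with probability at most $(4b)^{4k}/(4^b-1)$, which is below one for large $b$. Let $\dec(e',y')$ be a vector $e$ minimizing $|e+e'|+|Ue+y'|$. By Eq.~\eqref{eq:branch},
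\begin{equation}\label{eq:dec}
\dec(e',y')=e\quad\text{whenever $(e',y')$ differs from $(e,Ue)$ in at most $k$ entries.}
\end{equation}

\paragraph{The network:}
Let $L=\lceil b^2\ln(8/\eps)\rceil+1=O_\kappa(\log(1/\eps))$ and $\lambda=(1-b^{-2})^{L-1}\le\eps/8$. Let $h_1$ be the least multiple of $b^{2L}$ with $bh_1(1-\lambda)\ge x$. For $l=1,\dots,L$, layer $l$ consists of $h_l=h_1(1-b^{-2})^{l-1}$ copies of $U$, called \emph{mixers}. Their total number is $h=\Theta(x)$. For $l<L$ we connect layers $l$ and $l+1$ as follows.
\begin{itemize}
\item One output of each mixer is a \emph{tap}. The taps are divided into groups of $b$, and each group enters a further copy of $U$, called a \emph{release gate}.
\item One output of each release gate is a \emph{data wire}, which idles until the end. The other $b-1$ outputs are \emph{returns}. There are $h_l(1-1/b)\le h_{l+1}$ returns, and they enter distinct mixers of layer $l+1$.
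\item There remain $(b-1)h_l$ outputs in layer $l$, and equally many inputs in layer $l+1$. They are joined by a bijection, chosen in Lemma~\ref{lem:sparse}. These wires are the \emph{links}.
\end{itemize}
The outputs of layer $L$ are the \emph{check wires}. Altogether, the network is a unitary from $bh_1$ inputs to $bh_1(1-\lambda)$ data wires and $bh_1\lambda$ check wires. \emph{Each mixer meets at most one tap and at most one return.} From now on, a ``gate'' means a mixer or a release gate.

The circuit $\sE$ puts its inputs on the data wires, prepares a Bell pair between each check wire and a partner qubit, and runs the network backwards. The circuit $\sD$ runs the network forwards and measures the pairs in the Bell basis, which reveals the Pauli error on each check wire. It then computes and applies a Pauli correction on the data wires. The $O(1)$ surplus data wires start in $\ket0$ and are discarded in a last layer. The width is $bh_1(1+\lambda)\le(1+\eps/2)x$ for large $x$.

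\paragraph{The classical decoder:}
The decoder keeps a guess for the error on each return, initially $0$. One iteration consists of two passes over the mixers.
\begin{enumerate}
\item \emph{Forward}, from layer $1$ to $L$. Form a vector $e_v^*$ on the inputs of each mixer $v$. Its entry is $0$ on a network input, the current guess on a return, and the corresponding entry of $Ue^*_{v'}$ on a link from $v'$.
\item \emph{Backward}, from layer $L$ to $1$. Form a vector $y_v^*$ on the outputs of $v$. Its entry is the Bell outcome on a check wire, $0$ on a tap, and the corresponding entry of $\hat e_{v'}$ on a link to $v'$. Set $\hat e_v=\dec(e_v^*,y_v^*)$. If a return enters $v$, its new guess is the corresponding entry of $\hat e_v$.
\end{enumerate}
After $t$ iterations, consider each release gate $u$. On the tap from a mixer $v$, let $e_u^*$ have the corresponding entry of $U\hat e_v$. Let $y_u^*$ consist of the final guesses on the returns and $0$ on the data wire. The correction is the entry of $U\dec(e_u^*,y_u^*)$ on the data wire.

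One iteration has size $O(x)$ and depth $O_\kappa(L)$. Let $D=(2b+1)^{2L}$, which bounds the number of gates within distance $2L$ of any gate.

\paragraph{The two versions:}
In version (b), no gate is protected and $t=\lceil\log h\rceil+1$. The quantum depth is $O_\kappa(L)$.

In version (a), $t=\lceil\log D\rceil$, so the decoder has depth $O_\kappa(L^2)$. In both $\sE$ and $\sD$, each release gate is executed through Theorem~\ref{thm:concat} with $\ell=2$. This takes $O_\kappa(1)$ qubits and layers per gate. There are at most $2x$ release gates, and we run them in $L+O_\kappa(1/\eps)$ batches on the spare $\eps x/2$ qubits. The total depth, including the decoder, is $O_\kappa(1/\eps)$. By Theorem~\ref{thm:concat} and Lemma~\ref{lem:prod}, we may analyze this version as the plain network, with rate $(c\delta)^4$ inside the release gates and additional locations of rate $c\delta$ on their wires.

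\section{Error analysis of the error reduction circuits}\label{sec:err}
In this section we prove Lemma~\ref{lem:red}. We trace each decoding mistake back to a faulty mixer or to a mistake of the previous iteration. Since the links form a sparse graph, a set of mistakes needs either many faulty mixers or twice as many earlier mistakes. Faulty release gates enter only through the initial guesses. Their influence disappears because the doubling cannot go on for more than $\log h$ iterations.

\subsection{Locating the residual errors}
We \emph{charge} each location to a gate, treating $\sE$ as the mirror image of $\sD$.
\begin{itemize}
\item A location inside a gate is charged to that gate.
\item A location on a link, tap or check wire is charged to the mixer that the wire leaves. The preparation, partner qubit and measurement of a Bell pair count as part of its check wire.
\item A location on a return or a network input is charged to the mixer that the wire enters.
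\end{itemize}
Locations on data wires, including the corrections, are not charged. A gate is \emph{faulty} if a fault is charged to it. Each gate is charged with $O(1)$ locations, so the set of faulty gates is local stochastic with a rate $p=O(\delta^\kappa)$. Let $M$ be the set of faulty mixers.

A \emph{walk} moves along links, in either direction, and never uses the same link twice in a row. For a set $E$ of mixers, let $\Lambda(E)$ be the set of mixers $v$ with at least $k-1$ incident links that each begin a walk from $v$ of length at most $2L$ ending in $E$. Let $B_0$ be the set of mixers that are faulty or lie downstream of a faulty gate, and define
\[
B_s=M\cup\Lambda(B_{s-1}),\qquad s\ge1 .
\]
Let $G$ be the set of data wires that contain a fault or leave a faulty release gate. Let $Y$ be the set of data wires whose release gate has at least $k$ of its $2b-1$ other wires attached to mixers in $B_t$. All these sets depend on the fault set alone.

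\begin{lemma}\label{lem:support}
Every run of $\Pi$ is a channel acting only on $G\cup Y$ and the environment.
\end{lemma}
\begin{proof}
Suppose first that all faults are Pauli operators. The part of $\Pi$ between a point of the network in $\sE$ and its mirror image in $\sD$ is then a Pauli operator. So each fault there can be moved to its mirror position, at the cost of a sign. Faults on partner qubits, Bell preparations and Bell measurements only shift the corresponding Bell outcome.

Push every charged fault into its gate, and \emph{label} each wire by the error that it now carries, disregarding faults on data wires. Network inputs have label $0$, and the label of a check wire is its Bell outcome. If a gate $v$ is not faulty and has input labels $e_v$, then it has output labels $Ue_v$.

We claim that in iteration $s$ we have $\hat e_v=e_v$ for every $v\notin B_s$. At the start of iteration $s$, the guess on a return is correct unless the return enters $B_{s-1}$. For $s=1$ this holds because a nonzero label needs a faulty gate upstream, and for $s>1$ it holds by induction.

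Call a link \emph{wrong at $v$} if its entry in $(e_v^*,y_v^*)$ differs from its label. Suppose that $v\notin M$ and $\hat e_v\ne e_v$. By Eq.~\eqref{eq:dec}, at least $k+1$ entries of $(e_v^*,y_v^*)$ differ from their labels. Entries on network inputs and check wires are correct, and $v$ has at most one tap and one return. So at least $k-1$ links are wrong at $v$. We extend each to a walk ending in $B_{s-1}$, using $M\subseteq B_{s-1}$.
\begin{itemize}
\item Suppose that the link comes from $v'$. If $v'\in B_{s-1}$, stop. Otherwise $v'$ is not faulty, so $e^*_{v'}\ne e_{v'}$, and any guess entering $v'$ is correct. Hence an incoming link is wrong at $v'$, and we continue along it.
\item Suppose that the link goes to $v'$. Then $\hat e_{v'}\ne e_{v'}$. If $v'\in M$, stop. Otherwise at least $k-1\ge2$ links are wrong at $v'$, and we continue along one that differs from the link just used.
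\end{itemize}
Once the walk moves upstream it keeps doing so. It therefore stops within $2L$ steps. Thus $v\in\Lambda(B_{s-1})$, which proves the claim.

Now take a data wire outside $G\cup Y$, with release gate $u$. A mixer outside $B_t$ is not faulty and is decoded correctly, so it supplies the correct labels of its tap and its return. Hence $(e_u^*,y_u^*)$ differs from $(e_u,Ue_u)$ on at most $k-1$ taps and returns, and possibly on the data wire. By Eq.~\eqref{eq:dec}, the correction cancels the error on the data wire.

For general faults, fix the classical bits. Expand the Kraus operators of the faults in Pauli operators, placed after gates and before measurements, with coefficients on the environment. Each term either vanishes, because it gives other Bell outcomes, or acts on the data as a multiple of a Pauli operator supported on $G\cup Y$. So every Kraus operator of the run is the identity on the other data wires.
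\end{proof}

\subsection{Sparsity of the links}
Set $\eta=1/(4kL)$.

\begin{lemma}\label{lem:sparse}
There is a constant $\nu>0$ such that the links can be chosen so that every set of $z\le\nu h$ mixers spans at most $(1+\eta)z$ links.
\end{lemma}
\begin{proof}
Choose the bijections independently and uniformly. Fix a set of $z\le h_L/b$ mixers. At most $bz$ links start in it, and any given $j$ of them all end in it with probability at most $(bz/h_L)^j$. So some set of size $z$ violates the bound with probability at most
\[
\Big(\frac{3h}{z}\Big)^z2^{bz}\Big(\frac{bz}{h_L}\Big)^{(1+\eta)z}\le\big(K(z/h)^\eta\big)^z .
\]
Here $K$ does not depend on $x$, because $h/h_L\le L/\lambda$. Choose $\nu\le\lambda/(bL)$ with $K\nu^\eta\le1/4$. The sum over $1\le z\le\nu h$ is then at most $1/3$.
\end{proof}

Let $h_*=\lfloor\nu h/(2kL)\rfloor=\Omega(x)$. For a set $W$ of mixers, let $N(W)$ be the set of mixers within distance $2L$ of it, so that $|N(W)|\le D|W|$.

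\begin{lemma}\label{lem:count}
If $W\subseteq\Lambda(E)$ and $|W|\le h_*$, then $|E\cap N(W)|\ge(k-4)|W|$.
\end{lemma}
\begin{proof}
For each $v\in W$, choose $k-1$ walks as in the definition of $\Lambda$, with distinct first links. Their union is a graph on $z\le2kL|W|\le\nu h$ vertices of $N(W)$. In this graph, vertices of $W$ have degree at least $k-1$. Vertices outside $W\cup E$ lie in the interior of a walk and have degree at least $2$. All others have degree at least $1$. Summing degrees and using Lemma~\ref{lem:sparse},
\[
2z+(k-3)|W|-|E\cap N(W)|\le2(1+\eta)z\le2z+|W| . \qedhere
\]
\end{proof}

\subsection{Upper bound on the inclusion probability}
\begin{proof}[Proof of Lemma~\ref{lem:red}]
Call the fault set exceptional if more than $h_*/(2D)$ gates are faulty. There are at most $2h$ gates, so by Eq.~\eqref{eq:tail} this has probability at most $2^{2h}p^{h_*/(2D)}\le2^{-x}$ for small $\delta$. Otherwise put $A=G\cup Y$. By Lemma~\ref{lem:support}, it remains to bound the rate of $A$.

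For a non-exceptional fault set, $|M|\le|B_0|\le h_*/2$. Suppose that $|B_{s-1}|\le h_*$. By Lemma~\ref{lem:count}, every subset of $\Lambda(B_{s-1})$ of size at most $h_*$ has size at most $h_*/(k-4)$. Hence $|\Lambda(B_{s-1})|\le h_*/2$. By induction, $|B_s|\le h_*$ for all $s$.

Now let $S\subseteq B_s$ with $s\ge1$. Applying Lemma~\ref{lem:count} to $W=S\setminus M$, and using $k\ge8$, we find that
\begin{equation}\label{eq:alt}
|S\cap M|\ge|S|/2\qquad\text{or}\qquad|B_{s-1}\cap N(S)|\ge2|S| .
\end{equation}

Let $\cH$ be an event on which the fault set is not exceptional. Let $\omega>0$ be such that $\Pr(S\subseteq M,\,\cH)\le\omega p^{|S|}$ for all $S$. For $z\ge1$, define
\[
\pi_s(z)=\omega^{-1}\max_{|S|=z}\Pr(S\subseteq B_s,\,\cH),
\]
with $\pi_s(z)=0$ for $z>h$. A union bound over the two cases of Eq.~\eqref{eq:alt} gives
\begin{equation}\label{eq:rec}
\pi_s(z)\le(2\sqrt p)^z+2^{Dz}\,\pi_{s-1}(2z).
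\end{equation}
In both versions we will deduce that $\pi_t(z)\le q^z$ for all $z$, with $q=O(\sqrt p)$. This controls $Y$ as follows. A mixer meets at most two wires of release gates. So if $T\subseteq Y$, then at least $k|T|/2$ of the at most $2b|T|$ mixers adjacent to the release gates of $T$ lie in $B_t$. Therefore
\begin{equation}\label{eq:Y}
\Pr(T\subseteq Y,\,\cH)\le\omega\,r^{|T|},\qquad r=2^{2b}q^{k/2}=O(\delta^{\kappa k/4})=O(\delta^4).
\end{equation}

\emph{Version (b).} A data wire and its release gate contain $O_\kappa(L)$ locations, all of rate $\delta$. So $G$ has a rate $\rho=O_\kappa(L\delta)$. Fix a set $T_1$ of data wires, and let $\cH$ be the event that $T_1\subseteq G$ and the fault set is not exceptional. The sets $G$ and $M$ are determined by disjoint locations, so Lemma~\ref{lem:prod} allows $\omega=\rho^{|T_1|}$.

Put $q=4\sqrt p$, and take $\delta$ so small that $2^{D+1}q\le1$. We claim that $\pi_s(z)\le q^z$ whenever $z>h/2^s$. For $s=0$ the left side is zero. For $s\ge1$, Eq.~\eqref{eq:rec} and induction give
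\[
\pi_s(z)\le(q/2)^z+(2^Dq^2)^z\le2(q/2)^z\le q^z .
\]
Since $2^t>h$, the claim covers all $z\ge1$ at $s=t$, and Eq.~\eqref{eq:Y} applies. Summing over the ways to split $T$,
\[
\Pr(T\subseteq A)\le\sum_{T_1\subseteq T}\rho^{|T_1|}r^{|T\setminus T_1|}=(\rho+r)^{|T|}.
\]
For small $\delta$ we have $r\le\delta$, so $\rho+r=O_\kappa(\delta\log(1/\eps))$.

\emph{Version (a).} Let $\cH$ be the event that the fault set is not exceptional, and let $\omega=1$. If $S\subseteq B_0$, then at least $|S|/D$ of the at most $D|S|$ gates in or upstream of $S$ are faulty. So $\pi_0(z)\le q_0^z$ with $q_0=2^Dp^{1/D}$. By Eq.~\eqref{eq:rec}, $\pi_s(z)\le q_s^z$, where
\[
q_s=\max\{4\sqrt p,\ 2^{D+1}q_{s-1}^2\}.
\]
By induction, $q_s=O(p^{\min\{1/2,\,2^s/D\}})$ for $s\le t$. Hence $q_t=O(\sqrt p)$, and Eq.~\eqref{eq:Y} applies.

Write $G=G_1\cup G_2$, where $G_1$ comes from faulty release gates and $G_2$ from faults on data wires. Set $Y=\emptyset$ on exceptional fault sets. Then $G_1$ and $Y$ both have some rate $r'=O(\delta^4)$. If $T\subseteq G_1\cup Y$, one of the two sets contains at least half of $T$. By Eq.~\eqref{eq:tail}, $G_1\cup Y$ has rate $4\sqrt{r'}$, which is at most $\delta$ for small $\delta$. This set is determined by the charged locations, whereas $G_2$ is determined by the others and has rate $O_\kappa(\delta/\eps)$. By Lemma~\ref{lem:prod} the two rates add, so $A$ has rate $O_\kappa(\delta/\eps)$.
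\end{proof}

\section{Lower bound on the output noise}\label{sec:lower}
The ring cluster state $\psi_x$ is stabilized by $g_i=Z_{i-1}X_iZ_{i+1}$, for $i\in\mathbb Z_x$. It has a preparation circuit of width $x$ and constant depth. We consider depolarizing noise: independently for each location, with probability $\delta$ its output qubits are replaced by the maximally mixed state.

\begin{theorem}\label{thm:lower}
Let $x\ge10$, $\eps\in(0,1/2]$ and $\delta\in(0,1)$. Consider a circuit without input, of width at most $(1+\eps)x$ and any depth, with arbitrary instantaneous classical computation. Suppose that its output under depolarizing noise is within trace distance $\delta/8$ of $\cV(\psi_x)$, for a local stochastic channel $\cV$ of strength $\delta'$. Then
\[
\delta'\ge\tfrac1{24}\min\{\sqrt\delta,\ \delta\log(1/\eps)\}.
\]
\end{theorem}
\begin{proof}
Measuring a generator on $\cV(\psi_x)$ gives $+1$ unless the noise meets its support. So on the output of the circuit, for generators $g,g'$ with disjoint supports,
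\begin{equation}\label{eq:tests}
\Pr(g=-1)\le3\delta'+\delta/8,\qquad\Pr(g=g'=-1)\le9\delta'^2+\delta/8 .
\end{equation}

\emph{Case 1: some output $i$ takes part in no two-qubit gate.} The output state is then separable between $i$ and the rest. Write $g_i=X_i\otimes P$ and $g_{i+1}=Z_i\otimes Q$, where $P$ and $Q$ anticommute. We have $\langle X_i\rangle^2+\langle Z_i\rangle^2\le1$ and $\langle P\rangle^2+\langle Q\rangle^2\le1$. By Cauchy--Schwarz, $\langle g_i\rangle+\langle g_{i+1}\rangle\le1$ on product states, and hence on separable states. One of the two generators therefore gives $-1$ with probability at least $1/4$, and $\delta'\ge1/24$.

In the other cases, each output has a last two-qubit gate. If the output is depolarized at that gate or later, it ends maximally mixed and independent of everything else, since only classically controlled one-qubit unitaries and further noise act on it.

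\emph{Case 2: two outputs $i,i'$ have the same last two-qubit gate.} The longer arc of the ring between them has at least four interior vertices. So there are generators $g,g'$ with disjoint supports that act on $i$ and $i'$, respectively. Given a fault at the common gate, both give $-1$ with probability $1/4$. By Eq.~\eqref{eq:tests}, $9\delta'^2\ge\delta/8$, and so $\delta'\ge\sqrt\delta/24$.

\emph{Case 3: the last two-qubit gates are distinct.} Let $t_i$ be the number of layers after the last two-qubit gate of output $i$, and let $N_s=|\{i:t_i<s\}|$. Consider the layer that is followed by exactly $s$ others. The $x-N_s$ outputs with $t_i\ge s$ are all present when it starts, so at most $\eps x+N_s$ other qubits are. Each output with $t_i=s$ is paired in this layer with one of those other qubits. Thus $N_{s+1}-N_s\le\eps x+N_s$. Since $N_0=0$, we get
\[
N_s\le(2^s-1)\eps x .
\]
For $s=\lfloor\log(1/\eps)\rfloor$ this is less than $x$, so some output $i$ has $t_i\ge s$. It can be depolarized at $s+1>\log(1/\eps)$ locations, counting its last two-qubit gate. This happens with probability at least $y/2$, where $y=\min\{1,\delta\log(1/\eps)\}\ge\delta$. Hence $\Pr(g_i=-1)\ge y/4$, and Eq.~\eqref{eq:tests} gives $\delta'\ge y/24$.
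\end{proof}

For fixed $\eps$ and small $\delta$, the minimum equals $\delta\log(1/\eps)$. Taking $\tau\le\delta/8$ in Definition~\ref{def:ach} shows that Theorem~\ref{thm:main}(b) is optimal up to the constant $C$.

\section{Fault-tolerant state preparation with overhead close to one}\label{sec:apps}
In this section, $\delta'$ denotes the noise in either part of Theorem~\ref{thm:main}, and $\delta$ is below a threshold.

\subsection{Main statement}
\begin{corollary}\label{cor:prep}
Let $\Phi$ be a circuit without input, of width $x$ and polynomial depth, that prepares a pure state or has no classical wires. For large $x$, there is a circuit of width at most $(1+\eps)x$ and polynomial depth whose output, under gate noise $\delta$, is within trace distance $2^{-x^{\Omega(1)}}$ of the output of $\Phi$ followed by a local stochastic channel of strength $\delta'$. For inverse polynomial trace distance, the depth exceeds that of $\Phi$ by only a polylogarithmic factor.
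\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\tau=2^{-x^a/2}$ or $\tau=1/\poly(x)$. In a run of $(\Phi^+,A)$, the environment learns at most the classical bits of $\Phi$, which by assumption are independent of the output. Tracing out the environment therefore leaves a channel on $A$. Average over $F$, using the identity channel for exceptional $F$.
\end{proof}
For other circuits the same holds, except that the output noise may depend on the classical bits of $\Phi$.

\subsection{Applications}
\begin{corollary}[Interfaces for one block]\label{cor:int}
Consider a family of stabilizer codes, and a member of large length $n$.
\begin{itemize}
\item[(i)] Its encoding map is realized on $(1+\eps)n$ qubits with boundary noise $\delta'$ and error $2^{-n^{\Omega(1)}}$.
\item[(ii)] Suppose that a polynomial-time decoder corrects all errors of weight at most $2\mu_0n$, for a constant $\mu_0>0$ on which the threshold may depend. Then a circuit on $(1+\eps)n$ qubits maps any code state with an error of weight at most $\mu_0n$ to the bare logical state, up to local stochastic noise of strength $\delta'$ and error $2^{-n^{\Omega(1)}}$.
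\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:main} to a Clifford encoder, which has width $n$ and polynomial depth. For (ii), apply it to the circuit that inverts this encoder, measures the syndrome qubits, decodes classically and corrects the logical qubits. By Eq.~\eqref{eq:tail}, the input boundary has more than $\mu_0n$ faults with probability at most $2^n\delta'^{\mu_0n}\le2^{-n}$. Otherwise the total input error is corrected, and only the output boundary faults remain.
\end{proof}

For the codes of Theorem~\ref{thm:tanner}, both interfaces thus use a number of physical qubits per logical qubit that is arbitrarily close to one.

\paragraph{Limitations and open questions:}
Unlike the multi-block decoding interface of~\cite{CFG26}, ours has a small additive error. Our thresholds depend on $\eps$ and have not been optimized, and the links are found by a random choice. When all classical gates take time, the optimal noise lies between $\Omega(\delta\log(1/\eps))$ and $O(\delta/\eps)$, and we do not know its order. It is also open whether our guarantees can be combined with the constant depth of~\cite{GG26}.

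\end{document}
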